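\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}
\title[Dirichlet-to-Neumann maps and fractional wave operators]{Sharp comparison of Dirichlet-to-Neumann maps\\ with fractional wave operators\\ in asymptotically anti-de Sitter spaces}
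\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet-to-Neumann map of the Klein--Gordon equation on an asymptotically anti-de Sitter spacetime is the fractional wave operator $\Box^\al$ of the boundary plus an operator of order $\max\{2\al-1,4\al/3\}$, with an arbitrarily small loss at some half-integers, provided that no light ray leaves the boundary and comes back. No symmetry or evenness of the metric is assumed. We find the optimal order of the remainder for every order of contact with a product metric, and show that one transversal returning ray prevents the remainder from being of lower order.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Caffarelli and Silvestre~\cite{CS} and its geometric form~\cite{CG}, the fractional Laplacian $(-\Delta)^\al$ is the Dirichlet-to-Neumann map of hyperbolic space. This identity is stable: on any asymptotically hyperbolic manifold it holds up to an operator of lower order~\cite{JS,GZ}.

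Enciso, Gonz\'alez and Vergara~\cite{EGV} found the Lorentzian version of the identity. In the anti-de Sitter (AdS) half-space, and in its analogs over static product boundaries, the Dirichlet-to-Neumann map of the Klein--Gordon equation is the retarded power $\Box^\al$ of the wave operator. They pointed out that the corresponding map of a general asymptotically AdS metric, constructed by Vasy~\cite{Vasy}, had not been characterized.

Our aim is to find out when their identity survives on a general spacetime, and with which error. Both answers differ from the Riemannian ones. There is a geometric obstruction, and when it is absent the size of the error is often dictated by the rays that graze the boundary.

Let $X$ be a manifold of dimension $n+1\geq3$ with boundary $M$ and boundary defining function $y$. We consider metrics $g^+=y^{-2}\bar g$, where $\bar g$ is smooth, has signature $(+,-,\dots,-)$ and is globally hyperbolic with timelike boundary~\cite{AFS}, such that near $M$
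\begin{equation}\label{metric}
g^+=\frac{h_y-dy^2}{y^2}\,.
\end{equation}
Here $h_y$ is an arbitrary smooth family of Lorentzian metrics on $M$, and we set $h:=h_0$. Throughout, $\al>0$ is not an integer. For $f\in C^\infty_0(M)$, the problem
\begin{equation}\label{KG}
\Box_{g^+}\phi+\Big(\al^2-\frac{n^2}4\Big)\phi=0\,,\qquad \lim_{y\to0}y^{\al-\frac n2}\phi=f
\end{equation}
has a unique solution that vanishes in the far past and has an asymptotic expansion at $M$~\cite{Vasy}. The Dirichlet-to-Neumann map, normalized as in~\cite{EGV}, is
\[
\La_\al f:=c_\al\cdot\big(\text{coefficient of $y^{2\al}$ in }y^{\al-\frac n2}\phi\big)\,,\qquad c_\al:=4^\al\,\Ga(\al)/\Ga(-\al)\,.
\]
We compare it with the retarded power $\Box_h^\al$, whose definition is recalled in Section~\ref{S.powers}.

An operator has \emph{order $m$} if it is continuous from $H^s_{\rm comp}(M)$ to $H^{s-m}_{\rm loc}(M)$ for all real $s$. A \emph{chord} is a segment of a null geodesic of $\bar g$ that meets $M$ exactly at its two endpoints. It is \emph{transversal} if it is transversal to $M$ at both of them. Let
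\[
m_1(\al):=\max\Big\{2\al-1,\frac{4\al}3\Big\}\,,\qquad m_k(\al):=\max\Big\{2\al-k,\ \al+1-\frac k2\Big\}\quad(k\geq2)\,.
\]
All these numbers are smaller than $2\al$. We call $\al$ \emph{exceptional} for $k$ if $2\al$ is an integer and $2\al\geq k+2$.

\begin{thm}\label{T.main}
Let $k\geq1$ be an integer such that $h_y=h+O(y^k)$; one can always take $k=1$.
\begin{enumerate}
\item[(i)] If there are no chords, then $\La_\al-\Box_h^\al$ has order $m_k(\al)$ when $\al$ is not exceptional, and every order larger than $m_k(\al)$ when it is.
\item[(ii)] If there is a transversal chord, then $\La_\al-\Box_h^\al$ does not have any order smaller than $2\al$.
\item[(iii)] For all $n$, $k$ and non-exceptional $\al$ there is a metric as in {\rm(i)}, with Minkowskian boundary, for which $\La_\al-\Box^\al_h$ does not have any order smaller than $m_k(\al)$, even locally.
\end{enumerate}
\end{thm}

This gives two necessary and sufficient conditions. Set $h':=\pd_yh_y|_{y=0}$.

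\begin{corollary}\label{C.main}
{\rm(a)} Suppose that $h'=0$, as is the case for Einstein metrics. Then $\La_\al-\Box_h^\al$ has an order smaller than $2\al$ if and only if there are no chords.

{\rm(b)} For an arbitrary metric, every point of $M$ has a neighborhood on which $\La_\al-\Box_h^\al$ has an order smaller than $2\al$ if and only if $h'(v,v)\leq0$ for all null vectors $v\in TM$.

In both cases the order is then as in Theorem~\ref{T.main}{\rm(i)}.
\end{corollary}

One borderline global situation is not decided here: $h'\neq0$ and there are chords, but none is transversal.

The closest earlier result is due to Enciso, Uhlmann and Wrochna~\cite{EUW}. For $h'=0$ and $2\al\notin\NN$, they state that $\La_\al=\Box_h^\al$ modulo lower order terms in a class of paired Lagrangian distributions. Theorem~\ref{T.main} removes both restrictions and measures the remainder on the Sobolev scale, with the optimal exponent. No condition on returning rays appears in~\cite{EUW}. For the exact solution operator considered here some such condition is unavoidable: part (ii) applies to global AdS space, and its proof exhibits a singularity of the kernel at a pair of distinct timelike covectors. We do not use the results of~\cite{EUW}.

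For $\al=\frac12$, the exponent $m_1=\frac23$ is the one familiar from the parametrix of Melrose and Taylor at strictly diffractive points~\cite{Melrose,Taylor}, and an AdS model of that situation was analyzed by Pham~\cite{Pham}. We allow tangencies of any order, so we argue by energy estimates instead. Our multiplier is a function of $y\pd_y$ that imitates the rotation $y\mapsto e^{i\pi/4}y$ at low frequencies but grows only polynomially. It draws on two known ideas: complex scaling up to the boundary of a convex obstacle~\cite{HL,SZ}, and the separation of incoming and outgoing waves by the generator of dilations in Mourre theory~\cite{Jensen}.

Section~\ref{S.powers} defines $\Box_h^\al$ and treats product metrics. Section~\ref{S.KG} collects what we need about the Klein--Gordon equation, and Section~\ref{S.rays} studies the rays near $M$. The key estimate is proved in Section~\ref{S.estimate}. Part (i) follows in Section~\ref{S.proof}, and the remaining statements in Section~\ref{S.sharp}.

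\section{Fractional wave operators on curved spacetimes}\label{S.powers}

Let $(M,h)$ be globally hyperbolic, let $f\in C^\infty_0(M)$, and let $(\Box_h+\mu)^{-1}$ be the retarded inverse, $\mu\geq0$. The energy inequality for the density $|\pd u|^2+(1+\mu)|u|^2$ holds on compact sets with constants independent of $\mu$. By induction on the number of derivatives, each $C^\infty$ seminorm of $(\Box_h+\mu)^{-1}f$ is then bounded by a power of $1+\mu$ whose exponent does not depend on $f$. Iterating the identity $\mu(\Box_h+\mu)^{-1}f=f-(\Box_h+\mu)^{-1}\Box_hf$, we obtain
\[
(\Box_h+\mu)^{-1}f\sim\sum_{j\geq0}(-1)^j\mu^{-j-1}\Box_h^jf\qquad\text{in $C^\infty(M)$ as }\mu\to\infty\,.
\]
Hence Balakrishnan's integral
\begin{equation}\label{power}
\Box_h^zf:=-\frac{\sin\pi z}\pi\int_0^\infty\mu^z(\Box_h+\mu)^{-1}f\,d\mu\,,\qquad-1<\Real z<0\,,
\end{equation}
extends holomorphically to $\Real z>-1$, and gives the usual powers at $z=0,1,\dots$ In Minkowski space it is the multiplier $(|\xi|^2-(\tau-i0)^2)^z$ of~\cite{EGV}.

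The following identity is our reference point. Its proof uses the Hankel transform, as does the treatment of product metrics in~\cite{EUW}.

\begin{proposition}\label{P.product}
For the metric $g_0^+:=y^{-2}(h-dy^2)$ on $M\times[0,\infty)$ one has $\La_\al=\Box_h^\al$.
\end{proposition}

\begin{proof}
The function $u:=y^{\al-n/2}\phi$ solves $\Box_hu=y^{2\al-1}\pd_y(y^{1-2\al}\pd_yu)$, and over compact subsets of $M$ it vanishes for large $y$. Let $\jmath(z):=\Ga(1+\al)(2/z)^\al J_\al(z)$. Two integrations by parts show that $(\Box_h+\mu)\int_0^\infty u\,\jmath(\sqrt\mu y)\,y\,dy=2\al f$, so this integral equals $2\al(\Box_h+\mu)^{-1}f$. For $\frac34<\be<1$, Weber's integral
\[
\int_0^\infty\jmath(z)z^{1-2\be}dz=2^{1-2\be}\,\frac{\Ga(1+\al)\Ga(1-\be)}{\Ga(\al+\be)}
\]
converges absolutely, so \eqref{power} and Fubini's theorem give
\[
\int_0^\infty u\,y^{2\be-1}dy=2^{2\be-1}\,\frac{\Ga(\be)\Ga(\al+\be)}{\Ga(\al)}\,\Box_h^{-\be}f\,.
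\]
Continue both sides meromorphically and compare the residues at $\be=-\al$. The one on the left is half the coefficient of $y^{2\al}$ in $u$.
\end{proof}

\section{The Klein--Gordon equation in asymptotically AdS spaces}\label{S.KG}

We fix a Cauchy temporal function on $X$~\cite{AFS}. Its restriction to $M$, extended independently of $y$, is denoted by $t$; the two differ by $O(y)$. All estimates take place over a compact subset of $M$. We regard it as part of a closed manifold in order to define the Sobolev norms $\|\cdot\|_s$ and the classes $\Psi^m$ of pseudodifferential operators in the variables $x\in M$, whose kernels are supported near the diagonal. We also fix $\chi_0\in C_0^\infty([0,2))$ equal to $1$ on $[0,1]$.

Near $M$, put $r:=\log y$, $D:=-i\pd_r$, $J:=(\det h_y/\det h)^{1/2}$ and $u:=J^{1/2}y^{\al-n/2}\phi$. Then \eqref{KG} becomes
\begin{equation}\label{P}
\cP u:=\ell u+yVu+y^2Qu=0\,,\qquad\ell:=D^2+2i\al D\,.
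\end{equation}
Here $Q(y):=J^{1/2}\Box_{h_y}J^{-1/2}$ is symmetric in $L^2(M,h)$, and the smooth real function $V$ is given by $yV=\frac14(\pd_r\log J)^2-\frac n2\pd_r\log J+\frac12\pd_r^2\log J$. The principal symbol of $Q$ is
\[
q=-h_y^{-1}(\zeta,\zeta)=q_0+yq_1+y^2q_2+O(y^3)\,,\qquad q_1=h'(\zeta^\sharp,\zeta^\sharp)\,,
\]
and that of $\Box_{\bar g}$ is $p=\xi^2+q$, with $\xi$ dual to $y$. Globally, $w:=y^{(1-n)/2}\phi$ solves $\bar Pw=0$, where $\bar P-\Box_{\bar g}-(\al^2-\frac14)y^{-2}$ is a real function in $y^{-1}C^\infty(X)$.

We use three results of Vasy~\cite{Vasy}. They are stated there for compact Cauchy surfaces, which is immaterial by the finite speed of propagation. Let $H^{1,m}$ and $H^{-1,m}$, $m\in\RR$, be the spaces of distributions with $m$ derivatives along vector fields tangent to $M$ in the usual spaces $H^1_{0,\rm loc}(X)$ and $H^{-1}_{\rm loc}(X)$.
\begin{enumerate}
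\item[(V1)] If $\cF\in H^{-1,m+1}$ vanishes in the far past, then $\bar Pw=\cF$ has a unique solution $w\in H^{1,m}$ that does so too. It depends continuously and causally on $\cF$.
\item[(V2)] Outside the b-wave front set of $\cF$, that of $w$ is a union of maximally extended generalized broken bicharacteristics of $p$, which we call \emph{rays}.
\item[(V3)] For $f\in C_0^\infty(M)$ the function $u$ lies in $C^\infty+y^{2\al}C^\infty$ if $2\al\notin\NN$, and in $C^\infty+y^{2\al}\log y\,C^\infty$ otherwise.
\end{enumerate}
In the interior, rays are null bicharacteristics. Near $M$ their tangential variables $(x,\zeta)$ follow the Hamilton field $H_{q(y)}$. Over $M$ the covector $\zeta$ is null or timelike, and in the timelike case the ray is reflected transversally. The rays that start in a compact set form a compact family on bounded intervals~\cite{Vasy}.

By (V3) and \eqref{P},
\begin{equation}\label{expansion}
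u=\sum_{0\leq j<2\al}y^jp_jf+y^{2\al}\big(\log y\;p_{2\al}f+Nf\big)+o(y^{2\al})\,.
\end{equation}
The $p_j$ are differential operators of order at most $j$, determined recursively from $p_0=1$, and $p_{2\al}=0$ unless $2\al\in\NN$. This formula defines the operator $N$. We first record a rough estimate, in which a fixed number of derivatives is lost.

\begin{lemma}\label{L.rough}
There is $d=d(\al)$ with the following property. Let $A\in\Psi^0$ have a compactly supported kernel, and let $u$ be the solution with datum $Af$. Let $\cW$ be the union of $\WF'(A)$, placed at $y=0$, and the future rays issuing from it. Then, locally near $M$ and for all $s\in\RR$, $l\geq0$:
\begin{enumerate}
\item[(a)] $\|D^l(u-Af)\|_{L^2(dr;H^{s-d-l})}\leq C\|f\|_s$.
\item[(b)] In $y>0$, the map $f\mapsto u$ is continuous from $H^s$ to $H^{s-d}_{\rm loc}$, and microlocally smoothing outside $\cW$.
\item[(c)] If $\Pi\in\Psi^0$ is microsupported outside the tangential projection of $\cW\cap\{y\leq2\de\}$, then $f\mapsto D^l\Pi u(y)$ is smoothing uniformly for $y\leq\de$, and $\Pi NA$ is smoothing.
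\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_0:=\operatorname{Op}(\chi_0(y\langle\zeta\rangle))\sum_{j<2\al}y^jp_jAf$, cut off to a collar of $M$. The symbol $1-\chi_0(y\langle\zeta\rangle)$ is $O(y^l)$ in $S^l$ for every $l$. Hence $\cP u_0=y^{\lceil2\al\rceil}T(y)Af$, where $T$ and its $r$-derivatives are bounded in a class $\Psi^{d'}$, $d'=d'(\al)$, and smoothing for $y>0$. The b-wave front set of this source is contained in $\WF'(A)$.

In terms of $u$, Hardy's inequality says that $H^1_0\subset y^\al L^2(dr\,dx)$, and that sources for $\cP$ in $y^\al L^2(dr\,dx)$ correspond to sources for $\bar P$ in $H^{-1}$. So (V1) bounds $y^{-\al}(u-u_0)$ in the space $H^{s-d}$ of the variables $(r,x)$, and (V2) places its b-wave front set in $\cW$. The hypersurfaces $r=\text{const}$ are noncharacteristic, so \eqref{P} trades tangential derivatives for $r$-derivatives \cite[Theorem B.2.9]{Hor}. This gives (a).

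Since $\zeta\neq0$ on $\cW$, the regularity outside $\cW$ can be tested with tangential operators. The closed graph theorem turns it into the bounds in (b) and (c). Finally, the coefficients in the expansion of $\Pi u$ are obtained by repeatedly integrating the ordinary differential equation $\ell\,\Pi u=-\Pi(yV+y^2Q)u$, with a slightly smaller $\Pi$ at each step. So they are smoothing too.
\end{proof}

Every representative $\eta^{-2}h$ of the conformal class of $h$ determines its own normal form \eqref{metric}, as in~\cite{GL}. We will need this freedom.

Let $\tilde g^+$ be a second metric with the same boundary and $h_y-\tilde h_y=O(y^k)$. Its objects carry a tilde. Then
\begin{equation}\label{diff}
\cP-\tilde\cP=y^k\big(V_k(y)+y^2Q_k(y)\big)\,,
\end{equation}
with $V_k$ and $Q_k$ smooth families of differential operators of orders $0$ and $2$. We write $\equiv$ for equality up to a differential operator of order at most $2\al-k$ that is present only when $2\al\in\NN$.

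\begin{lemma}\label{L.Green}
{\rm(a)} $\La_\al-\tilde\La_\al\equiv c_\al(N-\tilde N)$.

{\rm(b)} If $h$ is replaced by $\eta^{-2}h$, the new normal forms again agree up to $O(y^k)$, and the new difference of the Dirichlet-to-Neumann maps is $\equiv\eta^{\al+n/2}(\La_\al-\tilde\La_\al)\eta^{\al-n/2}$.

{\rm(c)} Let $u$ be the forward solution for $\cP$ with datum $f$, and $v$ the backward solution for $\tilde\cP$ with datum $g$. With products in $L^2(M,h)$, set
\[
W(y):=y^{-2\al}\big(\langle\pd_ru,v\rangle-\langle u,\pd_rv\rangle\big)\,,\qquad\Phi(y):=\langle(\cP-\tilde\cP)u,v\rangle\,.
\]
Then for small $R_1>0$, with $\fp$ the Hadamard finite part at $y=0$,
\begin{equation}\label{Green}
2\al\langle(N-\tilde N)f,g\rangle\equiv-\int W\,\pd_r\big(\chi_0(y/R_1)\big)\,dr-\fp\int\chi_0(y/R_1)\,y^{-2\al}\Phi\,dr\,.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $y^j$ has order at most $j$ in $\cP$, and at most $j-k$ in $\cP-\tilde\cP$. By induction $p_j-\tilde p_j$ has order at most $j-k$, and in particular vanishes for $j<k$. Since $J-\tilde J=O(y^k)$, (a) follows.

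The new defining function is $ye^\Omega$, where $\Omega|_M=-\log\eta$ and
\[
2\pd_y\Omega=y\big(h_y^{-1}(d_x\Omega,d_x\Omega)-(\pd_y\Omega)^2\big)\,.
\]
The new coordinates come from its gradient flow. Hence the two changes of coordinates agree up to $O(y^{k+2})$, and the new normal forms up to $O(y^k)$. When \eqref{expansion} is re-expanded in the new coordinates, each tangential derivative comes with at least one factor of $y$, and each discrepancy between the two metrics with $k$ more. This proves (b).

By \eqref{P}, $\pd_rW=y^{-2\al}\Phi$. So the right side of \eqref{Green} is the constant term in the expansion of $W$ at $y=0$. By Green's identity, $W$ vanishes if $u$ is replaced by the forward solution $\tilde u$ for $\tilde\cP$ with datum $f$. We may therefore compute the constant term with $u-\tilde u$ in place of $u$, and (c) follows from \eqref{expansion}.
\end{proof}

\section{Null geodesics near the conformal boundary}\label{S.rays}

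Extend $\bar g$ smoothly to $y<0$. Along a null bicharacteristic, $\dot y=2\xi$ and
\begin{equation}\label{ydd}
\ddot y=H_p^2y=-2\pd_yq=-2q_1-4q_2y+O(y^2)\,.
\end{equation}
Let $\Ga$ be a compact segment of a null bicharacteristic of $q_0$. We say that the representative $h$ is \emph{adapted} to $g^+$ along $\Ga$ if $q_2<0$ at the points of $\Ga$ where $q_1=0$. Conformal factors satisfying the opposite inequality appear in the unique continuation criterion of Chatzikaleas and Shao~\cite{ChS}, where they are also related to null geodesics near the boundary.

\begin{lemma}\label{L.chords}
{\rm(a)} If $q_1>0$ at a null covector over $x_0$, every neighborhood of $x_0$ contains a transversal chord. If $q_1\leq0$ at all null covectors, every point of $M$ has a neighborhood that contains no chord.

{\rm(b)} If there are no chords, every segment $\Ga$ has an adapted representative. More precisely, $\eta^{-2}h$ is adapted if and only if
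\begin{equation}\label{adapted}
H_{q_0}^2\eta+4q_2\eta<0\qquad\text{on }\Ga\cap\{q_1=0\}\,.
\end{equation}
\end{lemma}

\begin{proof}
(a) Start at $y=0$, near the given covector, with $\dot y=\ep$. Then $y=\ep s-q_1s^2+O(\ep s^2+s^3)$, so the geodesic returns transversally at $s\approx\ep/q_1$.

If $q_1\leq0$ on the null cone, then $q_1\leq C|q_0|\leq C(\xi^2+y)$ on $\{p=0,\ |\zeta|\asymp1\}$. Hence $\ddot y\geq-C(y+|\dot y|)$. Suppose that a chord has small parameter length $L$ and height $y_*$. After its highest point, Gr\"onwall's inequality gives $\dot y\geq-CLy_*$. Thus $y\geq(1-CL^2)y_*>0$ at the endpoint, which is absurd.

(b) By (a), $q_1\leq0$ on the null cone. So at a point of $Z:=\Ga\cap\{q_1=0\}$, lifted to $y=\xi=0$, the differential $dq_1$ is a multiple of $dq_0=dp$. By \eqref{ydd}, at such a point
\begin{equation}\label{lin}
d(H_p^2y)=-4q_2\,dy\qquad\text{on the tangent space of }\{p=0\}\,.
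\end{equation}
For the representative $\eta^{-2}h$ one has $\hat y=y/\eta$ and $\hat p=\eta^2p$, with a suitable extension of $\eta$. On $\{p=0\}$ this gives $H_{\hat p}^2\hat y=\eta^2(\eta H_p^2y-yH_p^2\eta)$. Therefore $\hat q_1=\eta^3q_1$ on the null cone, and by \eqref{lin}, $4\hat q_2=\eta^3(H_{q_0}^2\eta+4q_2\eta)$ on $Z$. This proves the criterion.

Let $[s_0,s_1]$ parametrize a component of $Z$, possibly a point. It is a bicharacteristic of $p$, and by \eqref{lin} the variation of $y$ along it solves $\ddot Y+4q_2Y=0$. Take $Y(s_0)=0$ and $\dot Y(s_0)=1$, and suppose that $Y$ has a first zero $s'\in(s_0,s_1]$. A nearby null bicharacteristic with $y(s_0)=0$ and $\dot y(s_0)=\ep$ satisfies $y=\ep Y+O(\ep^2)$ in $C^1([s_0,s'])$. Near $s'$ it satisfies $\ddot y=O(\ep+|s-s'|)$. So it returns to $M$ at $s'+O(\ep)$ and is a chord.

Hence $Y>0$ on $(s_0,s_1]$. For small $\ep>0$, the solution of $\ddot\eta+(4q_2+\ep)\eta=0$ with $\eta(s_0)=\ep$ and $\dot\eta(s_0)=1$ is then positive on an open interval around $[s_0,s_1]$. We can take the endpoints of this interval outside $Z$. Finitely many such intervals cover $Z$. Gluing the corresponding functions near points outside $Z$, we get a positive function on $\Ga$ satisfying \eqref{adapted}. It extends to $M$ because $t$ is strictly monotone along $\Ga$.
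\end{proof}

In the rest of this section and in the next one, we work in the following setting. There are no chords, $\rho\in T^*M\setminus0$ and $T_*>t(\rho)$. If $\rho$ is null, $\Ga$ is a segment of its bicharacteristic that has $\rho$ in its interior and reaches beyond $t=T_*$, and $h$ is adapted along $\Ga$. Otherwise $\Ga:=\{\rho\}$. In either case we assume that $H_{q_0}t>0$ on $\Ga$.

\begin{lemma}\label{L.normal}
There is a conic neighborhood $\cT$ of $\Ga$ on which $H_{q_0}t\geq c|\zeta|$ and
\begin{equation}\label{normal}
(1+y\kappa_1+y^2\kappa_2)\,q=q_0-y(1-\kappa y)e_1-y^2e_2+O(y^3)\,.
\end{equation}
Here $\kappa$ is a constant, $\kappa_1,\kappa_2$ are real symbols of degree $0$, and $e_1\geq0$, $e_2>0$ are symbols of degree $2$.

Given a smaller conic neighborhood $\cT'\Subset\cT$ of $\Ga$, there are $\de_1>0$ and a conic neighborhood $\cO\subset\cT'$ of $\rho$ with the following property. At every point with $y\leq\de_1$ and $t\leq T_*$ of a future ray from $\cO$, one has $(x,\zeta)\in\cT'$, and $\xi>0$ if $y>0$.
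\end{lemma}

\begin{proof}
If $q_0(\rho)\neq0$, take $e_1=0$, $e_2=|\zeta|^2$ and solve for $\kappa_1,\kappa_2$. Otherwise let $e_1:=-q_1\circ\pi$, where $\pi$ is a homogeneous retraction onto the null cone. Then $q_1+e_1=-\kappa_1q_0$ with $\kappa_1$ smooth. Take $\kappa_2=0$ and $e_2:=\kappa e_1-q_2-\kappa_1q_1$. As $h$ is adapted, $e_2>0$ near $\Ga$ for large $\kappa$. We extend the symbols outside $\cT$, keeping their signs.

By \eqref{normal}, for small $\de_0$ we have $\pd_yq<0$ at the zeros of $q$ in $\cT$ with $0<y\leq\de_0$. Take $\de_0$ and $\cO$ small. Then a ray from $\overline\cO$ has $(x,\zeta)\in\cT'$ until it reaches $y=\de_0$ or a fixed time slightly larger than $T_*$. Indeed, for null $\rho$ we have $H_{q(y)}=H_{q_0}+O(\de_0)$; for timelike $\rho$ the ray reaches $y=\de_0$ in time $O(\de_0)$; and for spacelike $\rho$ there are no rays.

On this portion of the ray, every critical point of $y$ with $y>0$ is a strict minimum, by \eqref{ydd}. Since $y$ starts from $0$, there are no such points, so $\xi>0$ whenever $y>0$. A ray that has reached $y=\de_0$ never meets $M$ again. By compactness it then stays outside $\{y\leq\de_1,\ t\leq T_*\}$ for some uniform $\de_1>0$.
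\end{proof}

\section{A uniform estimate for outgoing waves}\label{S.estimate}

Let $a$ be the variable dual to $r$. For a large parameter $\nu$ we define
\[
G(a):=\exp\Big(-\nu\operatorname{arsinh}\Big(a\sin\frac\pi{2\nu}\Big)\Big)\,,\qquad F(a):=iG(a+i)\,.
\]
The function $G$ is holomorphic for $|\Imag a|<2$. It satisfies $G(a)G(-a)=1$, and it is an elliptic symbol of order $\mp\nu$ as $\Real a\to\pm\infty$. Constants may depend on $\nu$.

\begin{lemma}\label{L.weight}
For $a\in\RR$ and fixed $0<c\leq1$, one has $\Imag G(a-ic)\asymp G(a)/\langle a\rangle$. In particular $\Real F\asymp G/\langle a\rangle$. Moreover $F(0)=1$ and
\[
|\Imag F(a)|\leq\tan\Big(\frac\pi{2\nu}\Big)\,|a|\Real F(a)\,.
\]
\end{lemma}

\begin{proof}
Let $\theta_0:=\pi/2\nu$ and write $(a+ic)\sin\theta_0=\sinh(\tau+i\theta)$, so that $G(a+ic)=e^{-\nu\tau-i\nu\theta}$. Since $\cosh\tau\sin\theta=c\sin\theta_0$, we have $0<\theta\leq\theta_0$ and $\theta\asymp\langle a\rangle^{-1}$. This gives the first claim, and $\Real F(a)=\Imag G(a-i)$.

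Now let $c=1$. At $a=0$ we have $\tau=0$ and $\theta=\theta_0$, so $F(0)=1$. The function $\sin\nu\theta/\sin\theta$ decreases on $(0,\theta_0]$, so $\sin\nu\theta\geq\sin\theta/\sin\theta_0=1/\cosh\tau$. Therefore
\[
\frac{|\Imag F|}{\Real F}=\cot\nu\theta\leq|\sinh\tau|=\frac{|a|\sin\theta_0}{\cos\theta}\leq|a|\tan\theta_0\,.\qedhere
\]
\end{proof}

In this section $\langle\cdot,\cdot\rangle$ is the product of $L^2(dr;L^2(M,h))$, and
\[
\|w\|_{\be,s}:=\|\langle D\rangle^\be G(D)^{1/2}w\|_{L^2(dr;H^s)}\,.
\]
These norms are weak on outgoing waves ($a\gg1$) and strong on incoming ones. We will use three elementary facts.

First, shifting the contour in the Fourier integral gives
\begin{equation}\label{shift}
\langle F(D)y^jz,w\rangle=\langle iG(D+i-\tfrac{ij}2)\,y^{j/2}z,\,y^{j/2}w\rangle\,,\qquad1\leq j\leq4\,,
\end{equation}
if $z$ and $w$ are bounded with all their derivatives and vanish for large $r$.

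Second, let $T(r)$ be a family of bounded operators on $L^2(M)$ that is $O(\ep)$ with all its derivatives. By the pseudodifferential calculus in the single variable $r$, it has norm $O(\ep)$ for each $\|\cdot\|_{\be,0}$. If $T(r)$ is self-adjoint and $|c|\leq1$, then
\begin{equation}\label{comm}
|\Real\langle iG(D+ic)Tz,z\rangle|\leq C\ep\|z\|_{-1/2,0}^2\,,
\end{equation}
because $[G(D),T]$ and $(G(D+ic)-G(D))T$ have symbols of size $\ep G/\langle a\rangle$. On functions supported in $y\leq2\de$, this applies with $\ep=\de$ to $y$ times any family that is smooth in $y$.

Third, for bounded functions with such a support, the identity $(D+\frac i2)y^{1/2}w=y^{1/2}Dw$ yields
\begin{equation}\label{Hardy}
\|y^{1/2}w\|_{1/2,s}\leq C\de^{1/2}\|Dw\|_{-1/2,s}\,.
\end{equation}

Fix an even integer $j_0\geq2$, and then $\nu$ such that
\begin{equation}\label{nu}
4(\al+j_0)\tan\frac\pi{2\nu}\leq1\,,\qquad\nu\geq2d+2+j_0\,.
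\end{equation}
Let $K(y)\in\Psi^0$ be self-adjoint with principal symbol $\kappa_1+y\kappa_2$. Let $\Pi\in\Psi^0$ be microsupported outside $\overline{\cT'}$ and microlocally equal to the identity near the complement of $\cT$. Put $\cP_j:=\cP+2ijD$.

\begin{lemma}\label{L.coercive}
Let $\de$ be small and $0\leq j\leq j_0$. Suppose that $w$ is smooth and supported in $y\leq2\de$, and that $D^lw=O(r^{-2})$ in $C^\infty(M)$ as $r\to-\infty$ for all $l\geq1$. Then
\begin{multline*}
c\big(\|Dw\|^2_{-1/2,0}+\|y^2w\|_{-1/2,1}^2\big)\leq\Real\langle F(D)(1+yK)\cP_jw,w\rangle\\
+C\big(\|w|_{y=0}\|_0^2+\|yw\|_{0,1/2}^2+\|y\Pi w\|_{0,3/2}^2\big)\,,
\end{multline*}
with $c,C>0$ independent of $\de$.
\end{lemma}

\begin{proof}
By the sharp G\aa rding inequality, $e_1$ and $e_2$ are the principal symbols of symmetric operators $E_1\geq0$ and $E_2\geq c\langle D_x\rangle^2$. By \eqref{normal},
\begin{multline*}
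(1+yK)\cP_j=D^2+2i(\al+j)D+y^2Q(0)-y^3(1-\kappa y)E_1-y^4(E_2-yS)\\
+D\,yK\,D+y(L_0+L_1D)+y^3(T_1+T_2\Pi)\,.
\end{multline*}
Here $L_0,L_1\in\Psi^0$, $T_1\in\Psi^1$ and $T_2,S\in\Psi^2$ are smooth in $y$, and $S$ is symmetric. We go through the contributions to $\Real\langle F(D)\,\cdot\,w,w\rangle$.

Write $F(a)=1+a\cdot\frac{F(a)-1}a$ and integrate by parts. The first two terms contribute
\[
\Big\langle\Big(\Real F-2(\al+j)\frac{\Imag F}a\Big)(D)\,Dw,Dw\Big\rangle-(\al+j)\|w|_{y=0}\|_0^2\,.
\]
By Lemma~\ref{L.weight} and \eqref{nu}, the first summand is at least $c\|Dw\|_{-1/2,0}^2$.

The term $y^2Q(0)$ contributes $\Real\langle iG(D)Q(0)yw,yw\rangle=0$, by \eqref{shift}.

Let $z:=y^{3/2}E_1^{1/2}w$, using the Friedrichs extension of $E_1$. The term with $E_1$ contributes
\[
\Real\langle-iG(D-\tfrac i2)(1-\kappa y)z,z\rangle\geq(c-C\de)\|z\|^2_{-1/2,0}\geq0\,,
\]
by Lemma~\ref{L.weight} and \eqref{comm}. In the same way, the term with $E_2-yS$ contributes at least $(c-C\de)\|y^2w\|_{-1/2,1}^2$.

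The terms $D\,yK\,D$ and $y(L_0+L_1D)$ contribute $O(\de)\|Dw\|^2_{-1/2,0}$, the first by \eqref{comm} and the second by \eqref{shift} and \eqref{Hardy}. Finally, by \eqref{shift} with $j=2$, the last term is bounded by $C(\|yw\|^2_{0,1/2}+\|y\Pi w\|^2_{0,3/2})$.
\end{proof}

The next estimate is the core of the paper. It loses no derivatives, and it is uniform in the distance $R$ to the boundary.

\begin{proposition}\label{P.key}
There is $\de>0$ with the following property. Let $u$ be the solution with datum $Af$, where $\WF'(A)\subset\cO$. Let $\psi\in C_0^\infty(\RR_+)$, and let $\chi\in C_0^\infty(M)$ be supported in $t<T_*$. Then for all $s\in\RR$ and $j=0,2,\dots,j_0$,
\[
\|\psi(y/R)\,\chi u\|_{1/2,\,s+j/2}\leq CR^{-j}\|f\|_s\,,
\]
uniformly for all $R$ such that $\psi(y/R)$ is supported in $y\leq\de$.
\end{proposition}

\begin{proof}
We take $f$ smooth with $\|f\|_s=1$, and $4\de\leq\de_1$. For a small fixed $\ep>0$, put
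\[
\omega:=\frac{\ep^{1/2}}{1+i\ep(r-\log R)}\,,\qquad b:=|\omega|^2\,,\qquad\varpi_0:=\exp\Big(-\int_{-\infty}^rb\Big)\,,
\]
and $\varpi_j:=y^j$ for $j\geq2$. Note that $e^{-\pi}\leq\varpi_0\leq1$. Let $\chi_\de:=\chi_0(y/\de)$ and $U_j:=\varpi_j\chi_\de u$. We claim that for $\si\leq s+j/2$ and every $\chi$ as in the statement,
\begin{equation}\label{claim}
\|D\chi U_j\|_{-1/2,\si}+\|y\chi U_j\|_{0,\si+1/2}+\|y^2\chi U_j\|_{-1/2,\si+1}+\|\omega_j\chi U_j\|_{1/2,\si}\leq C\,,
\end{equation}
where $\omega_0:=\omega$ and $\omega_j:=1$ for $j\geq2$. The proposition follows from the bound on the last term, since $R^j\psi(y/R)/(\omega_j\varpi_j)$ is bounded with all its $r$-derivatives, uniformly in $R$.

For very negative $\si$, \eqref{claim} follows from Lemma~\ref{L.rough}(a). Arguing by induction, we assume it for $(j,\si-\frac12)$ and, if $j\geq2$, for $(j-2,\si-1)$.

Take $T<T_*$ with $\operatorname{supp}\chi\subset\{t<T\}$. For large $\gamma$, let $B:=e^{-\gamma/(T-t)}\langle D_x\rangle^\si$, where the first factor is extended by zero to $t\geq T$. Set $B_1:=(T-t)^{-1}B$ and $w:=BU_j$. As $B$ is elliptic over $\operatorname{supp}\chi$, it suffices to prove \eqref{claim} with $(\chi U_j,\si)$ replaced by $(w,0)$. We have
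\begin{equation}\label{sources}
\cP_jw=\varpi_jB[\ell,\chi_\de]u+y[V,B]U_j+y^2[Q,B]U_j+\mathcal Z\,,
\end{equation}
where $\mathcal Z=(2b\pd_r+\pd_rb+b^2-2\al b)w$ if $j=0$, and $\mathcal Z=j(j+2\al)w$ if $j\geq2$.

We apply Lemma~\ref{L.coercive}. The trace $w|_{y=0}$ is $BAf$ or $0$, so it is bounded in $L^2$. The term with $\Pi$ is bounded by Lemmas~\ref{L.rough}(c) and~\ref{L.normal}. It remains to estimate the contributions of the four terms in \eqref{sources} to $\Real\langle F(D)(1+yK)\cP_jw,w\rangle$.

\emph{The first two terms.} The function $[\ell,\chi_\de]u$ is supported in $\de\leq y\leq2\de$ and bounded in $H^{s-d-1}$. For $t<T_*$, Lemmas~\ref{L.rough}(b) and~\ref{L.normal} show that it is microlocally bounded in $C^\infty$ outside a cone on which $a>0$ and $a\asymp|\zeta|$. On this cone $G^{1/2}$ gains $\nu/2$ derivatives. So by \eqref{nu} the first term is bounded in $\|\cdot\|_{0,0}$. Also $\|y^{1/2}[V,B]U_j\|_{0,0}\leq C_\gamma$, by \eqref{Hardy} and the induction hypothesis. By \eqref{shift} with $j=1$ and \eqref{Hardy}, the two terms contribute at most $C_\gamma\|Dw\|_{-1/2,0}$.

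\emph{The third term.} By \eqref{shift}, it contributes
\[
\Real\langle G(D)\,iB^*(1+yK)[Q,B]\,yU_j,\,yU_j\rangle\,.
\]
Computing principal symbols, we find
\[
iB^*(1+yK)[Q,B]=-B_1^*\big(\gamma Z(y)+Z'(y)\big)B_1+Z''(y)\,.
\]
Here $Z,Z'\in\Psi^1$ do not depend on $\gamma$, the principal symbol of $Z$ is $(1+y\kappa_1+y^2\kappa_2)H_qt$, and $Z''\in\Psi^{2\si}$ is microsupported in $t\leq T$. The induction hypothesis controls $Z''$. We apply G\aa rding's inequality to $Z(0)$ on $\cT$, use Lemma~\ref{L.rough}(c) outside $\cT'$, and note that $Z(y)-Z(0)=O(y)$. The contribution is then at most
\[
-(c\gamma-C\de\gamma-C_\si)\,\|yB_1U_j\|_{0,1/2}^2+C_\gamma\,.
\]
The constants $c$ and $C$ do not depend on $\si$, $T$ or $\gamma$, so $\de$ can be fixed independently of these. Since $w=(T-t)B_1U_j$, for large $\gamma$ this expression dominates the term $C\|yw\|^2_{0,1/2}$ of Lemma~\ref{L.coercive}.

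\emph{The last term.} The part $yK\mathcal Z$ contributes $O(\de)\|Dw\|^2_{-1/2,0}$, by \eqref{shift} and \eqref{Hardy}. If $j\geq2$, Lemma~\ref{L.weight} gives $\Real\langle F(D)\mathcal Z,w\rangle\leq C\|w\|^2_{-1/2,0}$. This is bounded, by the third term of \eqref{claim} for $(j-2,\si-1)$. Moreover $\|w\|_{1/2,0}\leq C(\|w\|_{-1/2,0}+\|Dw\|_{-1/2,0})$.

If $j=0$, let $z:=\omega w$. Then $\mathcal Z=\bar\omega Y$ with
\[
Y=-2\al z+2\omega\pd_rw+(\pd_r\log b+b)z\,.
\]
Since $1/\bar\omega$ is affine in $r$, we have $\bar\omega^{-1}F(D)\bar\omega=F(D)+\ep^{1/2}F'(D)\bar\omega$. Also $\omega=O(\ep^{1/2})$ and $\pd_r\log b+b=O(\ep)$, with all derivatives. Hence
\begin{align*}
\Real\langle F(D)\mathcal Z,w\rangle&=\Real\langle(F(D)+\ep^{1/2}F'(D)\bar\omega)Y,z\rangle\\
&\leq-c\|z\|_{-1/2,0}^2+C\ep\|z\|^2_{1/2,0}+C\ep^{1/2}\|Dw\|_{-1/2,0}\|z\|_{1/2,0}\,.
\end{align*}
Now $\|z\|_{1/2,0}\leq C\|z\|_{-1/2,0}+C\ep^{1/2}\|Dw\|_{-1/2,0}$. So for small $\ep$ the right side is at most $-c\|z\|_{1/2,0}^2+C\ep\|Dw\|^2_{-1/2,0}$.

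Taking $\ep$ and $\de$ small and then $\gamma$ large, we obtain in both cases
\[
\|Dw\|_{-1/2,0}^2+\|yw\|_{0,1/2}^2+\|y^2w\|_{-1/2,1}^2+\|\omega_jw\|^2_{1/2,0}\leq C+C\|Dw\|_{-1/2,0}\,.
\]
All these norms are finite by (V3), so \eqref{claim} follows.
\end{proof}

\section{The Dirichlet-to-Neumann map in the absence of chords}\label{S.proof}

Let $g^+$ and $\tilde g^+$ be metrics without chords, with the same boundary and the same function $t$, such that $h_y-\tilde h_y=O(y^k)$. Covectors are considered up to positive multiples. We let $m:=m_k(\al)$, or any larger number if $\al$ is exceptional.

\begin{proposition}\label{P.compare}
Suppose either that $\rho'=\rho$ is not null, or that $\rho$ and $\rho'$, with $t(\rho)\leq t(\rho')$, are interior points of a segment $\Ga$ along which $h$ is adapted to both metrics. If $A,A'\in\Psi^0$ are localized sufficiently near $\rho$ and $\rho'$, then $A'^*(N-\tilde N)A$ has order $m$.
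\end{proposition}

\begin{proof}
We can assume that $H_{q_0}t\neq0$ at $\rho$, after a small change of $t$ if $\rho$ is spacelike. The equations are real, so by complex conjugation we can assume that $H_{q_0}t>0$. Take $j_0\geq k+2$.

Let $S$ be large, depending only on $\al$, $j_0$ and $\nu$. For large $\la$, put
\[
[f]_s:=\la^S\|f\|_{s-S}+\la^{-S}\|f\|_{s+S}\,.
\]
We will show that for every $s$,
\begin{equation}\label{goal}
|\langle(N-\tilde N)Af,A'g\rangle|\leq C\la^m[f]_s[g]_{-s}\,.
\end{equation}
This is enough. For Littlewood--Paley pieces $f$ and $g$ of frequencies $\la$ and $\mu$, the right side is at most $C\la^m(\la/\mu)^s(\la/\mu+\mu/\la)^S\|f\|_0\|g\|_0$. As $s$ is arbitrary, Schur's test gives order $m$.

Normalize $[f]_s=[g]_{-s}=1$, and let $u,v$ be as in Lemma~\ref{L.Green}(c), with data $Af$ and $A'g$. Take $T_*$ slightly larger than $t(\rho')$. By causality, for small $y$ we can insert a cutoff $\chi$ as in Proposition~\ref{P.key} in front of $u$ without changing $W$ or $\Phi$. Since $\|f\|_{s+i}\leq C\la^i$ for $|i|\leq S$, the cases $j=0$ and $j=j_0$ of that proposition give
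\begin{equation}\label{ubound}
\|\psi(y/R)\chi u\|_{1/2,s+i}\leq C\la^i(1+R^2\la)^{-j_0/2}\,,\qquad0\leq i\leq S\,.
\end{equation}
The function $\bar v$ is a forward solution for the time function $-t$, and its datum is localized near $-\rho'$. So it obeys the same bound, with $-s$ in place of $s$. As $G(-a)=1/G(a)$, this is \eqref{ubound} for $v$ with the weight $G^{-1/2}$ in place of $G^{1/2}$. The bounds for $u$ and $v$ can therefore be paired in $L^2(dr)$.

We use \eqref{Green} with $R_1:=\la^{-2/3}$ if $k=1$, and with a small fixed $R_1$ if $k\geq2$. The differential operator omitted there has order at most $m$, so it satisfies \eqref{goal}. The integral containing $W$ is at most
\[
CR_1^{-2\al}(1+R_1^2\la)^{-j_0/2}\leq C\la^m\,.
\]

We split the other integral into a part with the cutoff $\chi_0(\la y)$ and dyadic pieces $y\asymp R$, with $\la^{-1}\lesssim R\lesssim R_1$. By \eqref{diff} and \eqref{ubound}, such a piece is at most
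\[
C\la^2R^{k+2-2\al}(1+R^2\la)^{-j_0/2}\,.
\]
If $2\al>k+2$, the sum is dominated by $R=\la^{-1}$ and is $O(\la^{2\al-k})$. If $2\al<k+2$, it is dominated by $R=\la^{-2/3}$ when $k=1$ and by $R=\la^{-1/2}$ when $k\geq2$. It is then $O(\la^{4\al/3})$ and $O(\la^{\al+1-k/2})$, respectively. In the exceptional case $2\al=k+2$ it is $O(\la^2\log\la)$.

It remains to treat the region $y\leq2/\la$. There we write $z=O((\la y)^\si)$ if $\|\chi z(y)\|_{s+i}\leq C\la^i(\la y)^\si$ for all admissible cutoffs $\chi$ and all $i$ in an interval $[0,S']$. The number $S'$ starts at $S$ and drops by a fixed amount in each of the finitely many steps below.

The norm in \eqref{ubound} dominates that of $H^{-\nu/2}(dr;H^{s+i})$. For $R\lesssim1/\la$ the operator $y^2Q$ costs a factor $R^2\la^2\leq C$, so each use of \eqref{P} gains one derivative in $r$. By Sobolev embedding, $u=O(1)$. The function $z:=u-\sum_{j<2\al}y^jp_jAf$ is then $O(1)$, vanishes at $y=0$, and satisfies
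\[
\ell z=-(yV+y^2Q)z+O((\la y)^{2\al})\,.
\]
For $0<\si<2\al$ we have $\ell y^\si=\si(2\al-\si)y^\si>0$. The maximum principle, applied to real linear functionals of $z$, shows that $\ell z=O((\la y)^\si)$ implies $z=O((\la y)^\si)$. Iterating, we get $z=O((\la y)^\si)$ for every $\si<2\al$. The same argument applies to $v$. By \eqref{diff},
\[
\Phi(y)=y^k\Big(\sum_{j<2\al}c_j(\la y)^j+O((\la y)^\si)\Big)\,,\qquad|c_j|\leq C\,.
\]
Take $\si>2\al-1$. Then $\fp\int\chi_0(\la y)y^{-2\al}\Phi\,dr=O(\la^{2\al-k})$, with a possible factor $\log\la$ if $2\al\in\NN$. When $2\al<k+2$ this factor is harmless, since $2\al-k<m$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\,{\rm(i)}]
Let $e$ be a unit timelike vector field on $M$. For $L\geq0$, let $g_L^+$ be the metric \eqref{metric} on $M\times[0,\infty)$ with $h_y^{-1}=h^{-1}+Ly^2\,e\otimes e$, and let $\La^L_\al$ be its Dirichlet-to-Neumann map. Its light cones lie inside those of the product metric $g_0^+$, so it is globally hyperbolic with temporal function $t$. It has no chords, since $\ddot y=4Ly\,\zeta(e)^2\geq0$. By Proposition~\ref{P.product}, $\La_\al^0=\Box_h^\al$.

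By a partition of unity, it suffices to show that $\La_\al-\La_\al^0$ has order $m$ microlocally near each pair $(\rho',\rho)$. In the absence of chords, a future ray from $\rho$ meets $M$ only at $\rho$ or along the future null bicharacteristic of $q_0$ through $\rho$. If $\rho'$ is not one of these points, both maps are smoothing near $(\rho',\rho)$, by Lemma~\ref{L.rough}(c) and the compactness of rays. If $\rho'=\rho$ is not null, Proposition~\ref{P.compare} and Lemma~\ref{L.Green}(a) apply.

In the remaining case, let $\Ga$ be a segment with $\rho$ and $\rho'$ in its interior. By Lemma~\ref{L.Green}(b), we may compare two metrics in any representative. Lemma~\ref{L.chords}(b) gives a representative $\eta^{-2}h$ adapted to $g^+$, and a representative $\eta_0^{-2}h$ adapted to $g_0^+$.

If $k\geq3$, the two metrics have the same $q_1$ and $q_2$. So $\eta^{-2}h$ is adapted to both, and Proposition~\ref{P.compare} applies.

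If $k\leq2$, note that $g_L^+$ has $q_2=-L\zeta(e)^2$. By \eqref{adapted}, both representatives are adapted to $g_L^+$ for large $L$. We apply Proposition~\ref{P.compare} to $\La_\al-\La_\al^L$ in the first representative and to $\La_\al^L-\La_\al^0$ in the second, and add the results.
\end{proof}

\section{Sharpness of the hypothesis and of the exponents}\label{S.sharp}

\subsubsection*{Returning rays}

We prove Theorem~\ref{T.main}(ii). Consider a future-directed transversal chord from $x_0$ to $x_1$. Its tangential covectors $\rho$ and $\rho'$ at the endpoints are timelike. On an extension of $(X,\bar g)$, take a Gaussian beam~\cite{Ralston} along the slightly prolonged chord. This is a function $b=\la^{n/4}e^{i\la\varphi}a_\la$, supported in a thin tube, with $\Box_{\bar g}b=O(\la^{-\infty})$ on $X$. The function $\Imag\varphi$ is comparable to the squared distance to the geodesic. On the chord, $d\varphi$ is its covector and the leading amplitude does not vanish.

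We add a boundary layer at both ends. With $K_\al$ the modified Bessel function, let
\[
\varkappa(z):=\sqrt{2z/\pi}\,e^zK_\al(z)\,,\qquad z:=-i\la y\,\pd_y\varphi(x,0)\,.
\]
Then $\varkappa''-2\varkappa'=(\al^2-\frac14)z^{-2}\varkappa$, and $\varkappa-1$ is a symbol of order $-1$ at infinity. Put
\[
w_0:=b\,\big(1+\chi_0(y/\de)(\varkappa(z)-1)\big)\,.
\]
The equation for $\varkappa$ cancels the terms of order $\la^2$ in $\bar Pw_0$, and leaves
\[
|\bar Pw_0|\leq Cy^{-1}\la^{n/4}e^{-\la\Imag\varphi}+O(\la^{-\infty})\qquad\text{for }y\geq1/\la\,.
\]

For $Y:=\la y\leq2$, the function $\bar Pw_0$ is $\la^{1+n/4}e^{i\la\varphi(x,0)}$ times a function with an expansion in the powers $Y^{j-1/2\pm\al}$, $j\geq0$, uniformly in $\la$. The terms that are not square integrable are those with $Y^{j-1/2-\al}$ and $j\leq\al$. We remove them one at a time, by adding to $w_0$ terms
\[
\la^{-1+n/4}e^{i\la\varphi(x,0)}\chi_0(Y)\,c_j(x,\la)\,Y^{j+3/2-\al}
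\]
with $c_j$ bounded in $C^\infty$. This is possible because the indicial factor $(j+1)(2\al-j-1)$ is nonzero, except when $\al=\frac12$, in which case one inserts a factor $\log Y$. The resulting function $w_1$ satisfies
\begin{equation}\label{quasi}
\|\bar Pw_1\|_{L^2}=O(\la^{1/2})\,,\qquad\|\bar Pw_1\|_{H^{-1}}\leq C\|y\bar Pw_1\|_{L^2}=O(1)\,.
\end{equation}
Its Dirichlet datum is $f+g$, where $f$ and $g$ are Gaussian wave packets of frequency $\la$ at $\rho$ and $\rho'$. Their $H^s$ norms are $O(\la^{s+1/2-\al})$.

Let $w^+$ be the forward solution of $\bar Pw=0$ with datum $f$, and $w^-$ the backward solution with datum $g$. Let $\theta$ be a function of the time on $X$ that increases from $0$ to $1$ in a short interval, during which the beam is away from $M$. By \eqref{quasi} and (V1) with $m=0$ and $m=-1$, in this interval $w^\pm-b$ is $O(\la^{1/2})$ in $H^1_0$ and $O(1)$ in $L^2$. Green's identity for $\theta w^+$ and $w^-$ gives
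\[
2|\al/c_\al|\,|\langle\La_\al f,g\rangle|=|\langle[\Box_{\bar g},\theta]w^+,w^-\rangle|=2\la\Big|\int\bar g^{-1}(d\theta,d\varphi)\,|b|^2\Big|+O(\la^{1/2})\geq c\la\,.
\]
Here, in the cross terms, we integrate by parts so that the derivative falls on $w^\pm-b$.

On the other hand, $\langle\Box_h^\al f,g\rangle=O(\la^{-\infty})$, by Proposition~\ref{P.product} and Lemma~\ref{L.rough}(c) for $g_0^+$. If $\La_\al-\Box_h^\al$ has order $m$ on an open set containing $x_0$ and $x_1$, it follows that $\la\leq C\la^{m+1-2\al}$. Hence $m\geq2\al$. \qed

\begin{proof}[Proof of Corollary~\ref{C.main}]
If $h'=0$, then $M$ is totally geodesic for $\bar g$, so every chord is transversal. Thus (a) follows from parts (i) and (ii) of the theorem.

If $h'(v,v)>0$ for a null vector $v$ at $x_0$, then Lemma~\ref{L.chords}(a) and the argument above exclude orders below $2\al$ on every neighborhood of $x_0$. Otherwise, by the same lemma and strong causality, each point of $M$ has a causally convex neighborhood in $X$ without chords. This neighborhood is globally hyperbolic, and by causality its operators $\La_\al$ and $\Box_h^\al$ are the restrictions of the original ones. So part (i) applies to it.
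\end{proof}

\subsubsection*{Plane waves}

We finally prove Theorem~\ref{T.main}(iii). In null coordinates $(x^+,x^-,x')$ on $\RR^n$, consider for $\ep\geq0$ the metric \eqref{metric} on $\RR^n\times[0,\infty)$ with
\[
h_y=2\,dx^+dx^--|dx'|^2-\ep y^k(dx^+)^2\,.
\]
For $k=n$ this is Kaigorodov's solution of the Einstein equations. Here $J=1$, $V=0$ and $Q=\Box+\ep y^k\pd_-^2$. The light cones lie inside the Minkowskian ones and $\ddot y\geq0$, so the metric is globally hyperbolic and has no chords. Write $N_\ep$ and $u_\ep$ for its map $N$ and its forward solution with datum $f$. We will show that if $N_1-N_0$ has order $m$ near the origin, then $m\geq m_k(\al)$. By translation invariance, the same then holds near any point.

As $\al$ is not exceptional and the operators $\cP$ differ by $O(y^{k+2})$, the local terms in \eqref{Green} vanish. Thus, with $v_0$ the backward solution for $\ep=0$ and datum $g$,
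\[
2\al\langle(N_\ep-N_0)f,g\rangle=-\ep\,\fp\int_0^\infty y^{k+1-2\al}\langle\pd_-^2u_\ep,v_0\rangle\,dy\,.
\]
For small $\ep$ the Killing field $\pd_++\pd_-$ is timelike on the relevant compact set, and tangential derivatives commute with the equation. So the energy estimates are uniform in $\ep$, and $u_\ep\to u_0$ together with its expansion at $y=0$.

By~\cite{EGV}, $u_0(y)$ is obtained from $f$ by the Laplace--Fourier multiplier $2^{1-\al}\Ga(\al)^{-1}z^\al K_\al(z)$, with $z=y\sqrt\Box$. The function $v_0(y)$ is obtained from $g$ by its adjoint. Moreover
\[
\fp\int_0^\infty z^{k+1}K_\al(z)^2\,dz=\frac{2^{k-1}\,\Ga(1+\frac k2)^2}{\Ga(k+2)}\,\Ga\big(1+\tfrac k2+\al\big)\,\Ga\big(1+\tfrac k2-\al\big)\,,
\]
which is finite and nonzero. Therefore
\[
\langle(N_\ep-N_0)f,g\rangle=c\,\ep\,\langle\pd_-^2\Box^{\al-1-k/2}f,g\rangle+o(\ep)\,,\qquad c\neq0\,,
\]
where $\Box^{\al-1-k/2}$ is the retarded multiplier. Fix $f=\pd_-^lf_0$ with $l\geq|m|$, and fix $g$, such that $f_0,g\in C_0^\infty$ and the pairing on the right is not zero.

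For $a\leq1\leq b\leq1/a$, the map
\[
(x^+,x^-,x',y)\mapsto(ab\,x^+,ab^{-1}x^-,ax',ay)
\]
is an isometry from the metric with $\ep=a^kb^2$ to the metric with $\ep=1$. Let $f_{a,b}$ and $g_{a,b}$ be the images of $f$ and $g$, normalized so as to keep their $L^2$ norms. If $ab$ is small, they are supported near the origin. Also $\|f_{a,b}\|_m\leq C(b/a)^m$, where for $m<0$ we use the form of $f$. Finally,
\[
\langle(N_1-N_0)f_{a,b},g_{a,b}\rangle=a^{-2\al}\langle(N_\ep-N_0)f,g\rangle\,.
\]
So if $N_1-N_0$ has order $m$ near the origin, then
\[
a^{k-2\al}\,b^2\leq C(b/a)^m\qquad\text{whenever $ab$ and $a^kb^2$ are small enough.}
\]
Let $a\to0$, with $c_0>0$ small and fixed. The choice $b=1$ gives $m\geq2\al-k$. For $k\geq2$, the choice $b=c_0/a$ gives $m\geq\al+1-k/2$. For $k=1$, the choice $b=c_0a^{-1/2}$ gives $m\geq4\al/3$. Hence $m\geq m_k(\al)$. \qed

\begin{thebibliography}{99}

\bibitem{AFS} L. Ak\'e Hau, J.L. Flores, M. S\'anchez, Structure of globally hyperbolic spacetimes-with-timelike-boundary, Rev. Mat. Iberoam. 37 (2021); arXiv:1808.04412.

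\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007).

\bibitem{CG} S.-Y.A. Chang, M.d.M. Gonz\'alez, Fractional Laplacian in conformal geometry, Adv. Math. 226 (2011).

\bibitem{ChS} A. Chatzikaleas, A. Shao, A gauge-invariant unique continuation criterion for waves in asymptotically anti-de Sitter spacetimes, Comm. Math. Phys. 395 (2022).

\bibitem{EGV} A. Enciso, M.d.M. Gonz\'alez, B. Vergara, Fractional powers of the wave operator via Dirichlet-to-Neumann maps in anti-de Sitter spaces, J. Funct. Anal. 273 (2017); arXiv:1607.04390.

\bibitem{EUW} A. Enciso, G. Uhlmann, M. Wrochna, The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography, arXiv:2512.03587.

\bibitem{GL} C.R. Graham, J.M. Lee, Einstein metrics with prescribed conformal infinity on the ball, Adv. Math. 87 (1991).

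\bibitem{GZ} C.R. Graham, M. Zworski, Scattering matrix in conformal geometry, Invent. Math. 152 (2003).

\bibitem{HL} T. Harg\'e, G. Lebeau, Diffraction par un convexe, Invent. Math. 118 (1994).

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, Berlin, 1985.

\bibitem{Jensen} A. Jensen, Propagation estimates for Schr\"odinger-type operators, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{JS} M.S. Joshi, A. S\'a Barreto, Inverse scattering on asymptotically hyperbolic manifolds, Acta Math. 184 (2000).

\bibitem{Melrose} R.B. Melrose, Microlocal parametrices for diffractive boundary value problems, Duke Math. J. 42 (1975).

\bibitem{Pham} H. Pham, A simple diffractive boundary value problem on an asymptotically anti-de Sitter space, arXiv:1110.3101.

\bibitem{Ralston} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in partial differential equations}, MAA Stud. Math. 23, 1982.

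\bibitem{SZ} J. Sj\"ostrand, M. Zworski, The complex scaling method for scattering by strictly convex obstacles, Ark. Mat. 33 (1995).

\bibitem{Taylor} M.E. Taylor, Grazing rays and reflection of singularities of solutions to wave equations, Comm. Pure Appl. Math. 29 (1976).

\bibitem{Vasy} A. Vasy, The wave equation on asymptotically anti-de Sitter spaces, Anal. PDE 5 (2012); arXiv:0911.5440.

\end{thebibliography}
\end{document}
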